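# Sharp Minimax Constants for Estimating Functionals of Discrete Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax mean squared errors of estimating the entropy $H(P)$ and the power sums $F_\alpha(P)$ from $n$ samples on $S$ symbols have been characterized up to constant factors. We determine them up to a factor $1+o(1)$ as $\min\{S,n\}\to\infty$, for every $\alpha>0$ and with no relation assumed between $S$ and $n$. For the entropy and $n\gg S/\ln S$, the minimax risk is

$$(1+o(1))\left[\Big(\frac{\beta_1S}{n\ln S}\Big)^2+\frac{\ln^2S}{4n}\right],$$

where $\beta_1\approx0.227$ is the Bernstein constant of $x\ln x$. We also find the exact price of not knowing $S$: the constant in the first term must be replaced by a strictly larger one. The proofs approximate the functional by entire functions and use an isometry between Poisson mixtures and Laguerre series.

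## I. Introduction and main results

We observe $n$ independent draws from an unknown distribution $P=(p_i)$ in $\mathcal M_S$, the set of distributions on the positive integers with at most $S$ atoms. For a fixed $\alpha>0$, we wish to estimate

$$F(P)=\sum_i f(p_i),\qquad f(x)=\begin{cases}x^\alpha,&\alpha\ne1,\\-x\ln x,&\alpha=1.\end{cases}$$

Thus $F$ is the power sum $F_\alpha$ if $\alpha\neq1$, and the entropy $H$ if $\alpha=1$. The minimax risk is

$$R(S,n)=\inf_{\hat F}\sup_{P\in\mathcal M_S}\mathbb E_P\big(\hat F-F(P)\big)^2.$$

Jiao, Venkat, Han and Weissman [1] found the order of $R(S,n)$ over a wide range of parameters. Wu and Yang [2] did so independently for the entropy. To our knowledge, these results and their later extensions all leave a constant factor undetermined. This paper removes that factor, along with the restrictions on the pair $(S,n)$.

*Notation:* Throughout,

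$$m=\min\{S,n\},\qquad L=\ln m,\qquad t=\frac{nL}{S},\qquad \tau=\min\{1,t\}.$$

Unless stated otherwise, $m$ is large and limits are taken as $m\to\infty$, uniformly in the larger of $S$ and $n$. Note that $m\le S\tau\le mL$. The letter $C$ denotes constants depending only on $\alpha$. The proofs use a small fixed $\delta>0$, on which the symbols $\lesssim$ and $o(\cdot)$ may also depend. We write $\nabla g(j)=g(j+1)-g(j)$ and $\ln^+x=\max\{\ln x,0\}$.

### A. Our estimators

For $\rho>0$, let $\mathcal E_\rho$ consist of the entire functions $h$, real on the real axis, such that for some $A=A(h)$,

$$|h(z)|\le A(1+|z|)^A e^{2\rho|\operatorname{Im}\sqrt z|},\qquad z\in\mathbb C.$$

Polynomials and $\cos(2\rho\sqrt z)$ are examples. For $0<\alpha<2$, call $(a,b,h)$ *admissible* if $a,b\ge0$, $h\in\mathcal E_1$, and $|f(x)-h(x)|\le a+bx$ for all $x\ge0$. Define

$$\Psi_\alpha(t)=\inf_{(a,b,h)\text{ admissible}}(a+bt),\qquad \beta_\alpha=\inf_{h\in\mathcal E_1}\sup_{x\ge0}|f(x)-h(x)|.\tag{1}$$

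Our estimator is a sum $\sum_i g(N_i)$ over the symbol counts, suitably scaled. We take a nearly optimal $h$ in (1) and build $g$ so that a symbol of probability $p$ contributes a bias of about $(nL)^{-\alpha}(f-h)(nLp)$. The total bias is then at most about $S(a+bt)/(nL)^\alpha$.

### B. Main results

Define the bias term

$$B=\frac{S\,\Psi_\alpha(t)}{(nL)^\alpha}\quad(0<\alpha<2),\qquad B=0\quad(\alpha\ge2).$$

For $\alpha>1/2$, let

$$v_\alpha=\alpha^2\max_{\theta\ge0}\theta^{2\alpha-1}(1-\theta)=\frac\alpha2\Big(1-\frac1{2\alpha}\Big)^{2\alpha-1}.$$

Define the variance term

$$\sigma^2=\begin{cases}0,&0<\alpha\le1/2,\\ v_\alpha S^{2-2\alpha}/n,&1/2<\alpha<1,\\ (\ln S)^2/(4n),&\alpha=1,\\ v_\alpha/n,&\alpha>1.\end{cases}$$

The two terms combine through

$$\Phi(B,\sigma)=\begin{cases}\displaystyle\max_{0\le w\le1}\big\{w^2B^2+(1-w)^{2-2\alpha}\sigma^2\big\},&1/2<\alpha<1,\\ B^2+\sigma^2,&\text{otherwise.}\end{cases}$$

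In all cases $\max\{B^2,\sigma^2\}\le\Phi(B,\sigma)\le B^2+\sigma^2$.

**Theorem 1.** *For every $\alpha>0$, as $\min\{S,n\}\to\infty$,*

$$R(S,n)=(1+o(1))\,\Phi(B,\sigma).$$

*The same holds if $P$ is known to be supported in $\{1,\dots,S\}$.*

The next theorem describes $\Psi_\alpha$. Let $E_K[f]_I$ be the error of best uniform approximation of $f$ on $I$ by polynomials of degree at most $K$.

**Theorem 2.** *For $0<\alpha<2$, the function $\Psi_\alpha$ is positive, concave and nondecreasing on $(0,\infty)$, and*

$$\lim_{t\to\infty}\Psi_\alpha(t)=\beta_\alpha=\lim_{K\to\infty}K^{2\alpha}E_K[f]_{[0,1]}<\infty.\tag{2}$$

*As $t\to0$,*

$$\Psi_\alpha(t)=\begin{cases}(\frac12+o(1))\,t^\alpha,&0<\alpha<1,\\ \frac t2\big(\ln\frac1t-\ln\ln\frac1t+O(1)\big),&\alpha=1,\\ (\beta_{\alpha-1}+o(1))\,t,&1<\alpha<2.\end{cases}\tag{3}$$

The second equality in (2) is a limit theorem of the kind introduced by Bernstein [3]. We include a short proof. The numerical values reported in [1] give $\beta_1\approx0.227$ and $\beta_{1/2}\approx0.140$. Table I lists consequences of the two theorems.

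| Functional | Regime | $R(S,n)$ is asymptotic to |
|---|---|---|
| $H$ | $n\gg S/\ln S$ | $\frac{\beta_1^2S^2}{(n\ln S)^2}+\frac{\ln^2S}{4n}$ |
| $H$ | $n\sim cS/\ln S$ | $(\Psi_1(c)/c)^2$ |
| $H$ | $n\ll S/\ln S$ | $\frac14\ln^2\frac{S}{n\ln n}$ |
| $F_\alpha$, $0<\alpha\le\frac12$ | $n\gg S/\ln S$ | $\frac{\beta_\alpha^2S^2}{(n\ln S)^{2\alpha}}$ |
| $F_\alpha$, $\frac12<\alpha<1$ | $n\gg S/\ln S$ | $\max_{0\le w\le1}\Big\{\frac{\beta_\alpha^2(wS)^2}{(n\ln S)^{2\alpha}}+\frac{v_\alpha((1-w)S)^{2-2\alpha}}n\Big\}$ |
| $F_\alpha$, $1<\alpha<\frac32$ | $n\gg S/\ln S$ | $\frac{\beta_\alpha^2S^2}{(n\ln S)^{2\alpha}}+\frac{v_\alpha}n$ |
| $F_\alpha$, $1<\alpha<\frac32$ | $n\ll S/\ln S$ | $\beta_{\alpha-1}^2(n\ln n)^{2-2\alpha}$ |
| $F_\alpha$, $\alpha\ge\frac32$ | any | $v_\alpha/n$ |

*Table I. Exact asymptotics as $\min\{S,n\}\to\infty$.*

The estimators of [1] attain the optimal order without knowing $S$. At the level of constants, this knowledge matters. Put

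$$\tilde\beta_\alpha=\inf_{h\in\mathcal E_1,\ h(0)=0}\ \sup_{x\ge0}|f(x)-h(x)|,\qquad \tilde B(S)=\frac{\tilde\beta_\alpha S}{(n\ln\min\{S,n\})^\alpha}.$$

**Theorem 3.** *Let $0<\alpha<2$. Then $\beta_\alpha<\tilde\beta_\alpha\le2\beta_\alpha$, and the following hold.*

1. *For every $\epsilon>0$ there is an estimator, not depending on $S$, whose maximum risk over $\mathcal M_S$ is at most $(1+\epsilon)\Phi(\tilde B(S),\sigma)$ whenever $\min\{S,n\}$ is large enough.*
2. *Along any sequence with $m\to\infty$, $t\to\infty$ and $\sigma=o(B)$, all estimators satisfy*

$$\liminf\ \max_{S/\ln S\le S'\le S}\ \sup_{P\in\mathcal M_{S'}}\frac{\mathbb E_P(\hat F-F(P))^2}{\tilde B(S')^2}\ge1.$$

For the entropy, the regime in part 2 is $S/\ln S\ll n\ll S^2/\ln^4S$.

### C. Discussion of main results

For $\alpha\le1/2$, the rate $S^2/(n\ln n)^{2\alpha}$ is proved in [1] under the condition $\ln n\lesssim\ln S$. Fukuchi and Sakuma [4] state the same rate for $S\gtrsim\ln^4n$ and leave smaller alphabets open. Table I shows that the correct logarithm is $\ln S$, however slowly $S$ grows. The rate with $\ln n$ therefore holds only when $\ln n\asymp\ln S$.

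For $1/2<\alpha<1$, the two terms of the risk do not add. A symbol can be rare enough to cause bias or frequent enough to cause variance, but not both. The parameter $w$ is the fraction of the alphabet that causes bias. For $\alpha\ge1$, a vanishing fraction of the alphabet already produces the full variance.

Han, Jiao and Weissman [5, Conjecture 1] proposed a formula for the risk of entropy estimation in the inconsistent regime, under an upper bound on $H(P)$. When that bound is vacuous, their formula reads

$$\sqrt{R(S,n)}=\tfrac12\ln\frac{S}{n\ln n}+O(1),\qquad S>e^2n\ln n.$$

Table I confirms the constant $1/2$. The bounded remainder is false: for fixed $t$ we have $\sqrt R\to\Psi_1(t)/t$, and (3) exhibits the additional term $-\frac12\ln\ln(1/t)$.

## II. Motivation, methodology, and related work

### A. Motivation

The schemes of [1], [2] approximate $f$ by a polynomial of logarithmic degree on a short interval. Constants are lost in choosing the interval, in bounding the coefficients, and in converting matched moments into indistinguishability. We replace all three steps by the classical identity

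$$\sum_{j\ge0}\frac{e^{-\lambda}\lambda^j}{j!}\Lambda_j(s)=J_0(2\sqrt{\lambda s}),\tag{4}$$

where $\Lambda_j$ is the Laguerre polynomial and $J_0$ is the Bessel function [6, Sec. 5.1]. Define the Hankel transform

$$\mathcal Jk(x)=\int_0^\infty J_0(2\sqrt{xs})\,k(s)\,ds,$$

and define it likewise for measures. By (4) and orthonormality, $\mathcal Jk(\lambda)$ has an unbiased estimator $g$, based on a $\mathsf{Poi}(\lambda)$ count, with $\sum_jg(j)^2=\int k(s)^2e^s\,ds$.

Heuristically, then, using frequency $s$ costs variance $e^s$ per symbol. The total variance $me^s$ meets the squared bias, which is $m^{2+o(1)}$ in the same units, at $s\approx\ln m$. Lower frequencies are essentially free, and higher ones cannot be detected. The functions with frequencies below $L$ are exactly the $h(L\,\cdot)$ with $h\in\mathcal E_1$. This leads to (1).

### B. Related work

Valiant and Valiant [7] established the sample complexity $S/\ln S$ for entropy. The rates of [1], [2] were extended to the inconsistent regime in [5] and to more general additive functionals in [4]. Wang [8] recently determined the order of the sample complexity of Rényi entropy of noninteger order, where the factor $\ln S$ also appears.

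Duality between estimators of the form $\sum_ig(N_i)$ and pairs of priors was developed in [9], and by Polyanskiy and Wu [10], who characterize risks up to universal constants. Obtaining priors from an approximation problem through the Hahn–Banach theorem goes back to Lepski, Nemirovski and Spokoiny [11]. Our use of independent weights that sum only approximately to one follows [2].

The closest sharp result we know is that of Cai and Low [12]. They showed that Bernstein's constant governs the estimation of the $\ell_1$ norm of a Gaussian mean with bounded coordinates. Laguerre polynomials and Bessel functions were used earlier for related Poisson problems in [7], [13], [14]. For the entropy, the smooth part $g_0$ of our estimator is a digamma correction of the kind proposed by Grassberger [15]. Our variance bound uses the Efron–Stein inequality, as does the analysis of the plug-in rule in [16].

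### C. Remaining content

Sections III and IV prove the upper and lower bounds of Theorem 1. Appendix A states auxiliary lemmas. Appendix B proves Theorems 2 and 3 and the main lemmas, and Appendix C proves the auxiliary lemmas. We write $\Psi=\Psi_\alpha$ and often use the scaling relation

$$f(cx)=c^\alpha f(x)-\mathbf 1_{\{\alpha=1\}}(c\ln c)\,x.\tag{5}$$

## III. Estimator construction and analysis

### A. Estimator construction

Let $0<\alpha<2$. Let $\mathcal E^0_\rho$ denote the members of $\mathcal E_\rho$ that decrease rapidly, that is, faster than every power as $x\to+\infty$. The inputs are an admissible triple $(a,b,h)$ and a number $1\le\ell\le(1-3\delta)L$.

*1) The smooth part.* Put $\gamma=1/\Gamma(-\alpha)$ for $\alpha\ne1$, and $\gamma=-1$ for $\alpha=1$. By Lemma 5, there are constants $A_0,A_1$ such that $f=\phi+\mathcal Jk_1$, where

$$\phi(x)=A_0+A_1x+\gamma\int_0^1\frac{e^{-ux}-1+ux}{u^{\alpha+1}}\,du,\qquad k_1(s)=\gamma\int_0^1e^{-sv}v^\alpha\,dv.\tag{6}$$

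An unbiased estimator of $\phi(\lambda)$ from a $\mathsf{Poi}(\lambda)$ count is

$$g_0(j)=A_0+A_1j+\gamma\int_0^1\frac{(1-u)^j-1+uj}{u^{\alpha+1}}\,du.$$

*2) The residual.* Lemma 5 also gives a fixed decomposition $f=h_0+r_0$, with $h_0\in\mathcal E_{1/2}$ and $r_0=\mathcal Jk_0$ rapidly decreasing. It further gives a window $W_\delta\in\mathcal E_\delta^0$ with values in $[0,1]$. Set

$$r=W_\delta(f-h)+(1-W_\delta)r_0=r_0+\chi,\qquad \chi=W_\delta(h_0-h)\in\mathcal E^0_{1+\delta}.$$

Then $r$ decreases rapidly, $\|\chi\|_1\lesssim1+a+b$, and

$$|r(x)|\le a+bx+C\delta^2\min\{1,x\}.\tag{7}$$

*3) The correction.* Set

$$\kappa(s)=k_1(s)-\ell^{-\alpha-1}(k_0+\mathcal J\chi)(s/\ell),\qquad g_1(j)=\int_0^\infty\kappa(s)\Lambda_j(s)\,ds.$$

We have $|\kappa|\lesssim1+a+b$ everywhere. For $s\ge(1+\delta)^2\ell$, the term $\mathcal J\chi$ vanishes and the power tails of $k_1$ and $k_0$ cancel, so $|\kappa(s)|\le Ce^{-s}$. Since $(1+\delta)^2\ell\le(1-\delta)L$,

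$$\|\kappa\|_*^2:=\int_0^\infty(1+s)\kappa(s)^2e^s\,ds\lesssim(1+a+b)^2Lm^{1-\delta}.\tag{8}$$

With $g=g_0+g_1$, our estimator is

$$\hat F=n^{-\alpha}\sum_{i=1}^Sg(N_i)+\mathbf 1_{\{\alpha=1\}}\ln n.\tag{9}$$

Here the observed counts are padded with zeros to length $S$. By Lemma 6,

$$\mathbb E\,g(\mathsf{Poi}(\lambda))=f(\lambda)-\ell^{-\alpha}r(\ell\lambda).\tag{10}$$

### B. Estimator analysis

We analyze (9) with exactly $n$ samples. Let $w_P$ be the fraction of the $S$ coordinates with $np_i\le1$. Put $\sigma_P=(1-w_P)^{1-\alpha}\sigma$ if $1/2<\alpha<1$, and $\sigma_P=\sigma$ otherwise.

**Lemma 1.** *Suppose $1+a+b\lesssim\Psi(t)/\tau$. Uniformly in $P\in\mathcal M_S$ and $1\le\ell\le(1-3\delta)L$,*

$$|\mathbb E\hat F-F(P)|\le(n\ell)^{-\alpha}\sum_{i=1}^S|r(n\ell p_i)|+o(B+\sigma),$$

$$\sqrt{\mathsf{Var}(\hat F)}\le\sigma_P+o(B+\sigma).$$

*For $\alpha\ge2$, the plug-in estimator has maximum risk at most $(1+o(1))\sigma^2$.*

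We now deduce the upper bound in Theorem 1 for $\alpha<2$. Take $\ell=(1-3\delta)L$ and an admissible triple with $a+bt\le(1+\delta)\Psi(t)$. Lemma 1 applies, because $a+b\le(a+bt)/\tau$ and $\Psi(t)\ge\tau\Psi(1)$. By (7),

$$\sum_i|r(n\ell p_i)|\le S(a+bt+C\delta^2\tau)\le(1+C\delta)S\Psi(t).$$

The maximum risk is therefore at most $(1+C\delta)(B^2+\sigma^2)$. This suffices unless $1/2<\alpha<1$. It also suffices in that range when $t$ is bounded, since then $\sigma=o(B)$ by Lemma 8.

Passing to subsequences, it remains to treat $t\to\infty$. Consider a fixed admissible triple $(a,0,h)$. Then

$$\sum_i|r(n\ell p_i)|\le S\Big(w_P(a+C\delta^2)+\sup_{x\ge\ell}|r(x)|\Big),$$

and the supremum tends to zero as $\ell\to\infty$. Since $a\ge\beta_\alpha\ge\Psi(t)$, Lemma 1 gives

$$\sup_{P\in\mathcal M_S}\mathbb E_P(\hat F-F(P))^2\le(1+C\delta)\,\Phi\Big(\frac{aS}{(nL)^\alpha},\sigma\Big).\tag{11}$$

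This holds for all $0<\alpha<2$, all $t$, and $(1-7\delta)L\le\ell\le(1-3\delta)L$. Choose $a\le(1+\delta)\beta_\alpha$, use $\Psi(t)\to\beta_\alpha$, and let $\delta\to0$. The upper bound follows.

## IV. Minimax lower bounds

The prior has two independent blocks. A block of rare symbols produces the bias term, and a one-parameter family on the other symbols produces the variance term.

### A. The rare symbols

**Lemma 2.** *For $0<\alpha<2$ and every $t>0$, there is a finite signed measure $\mu$ on $[0,\infty)$ such that:*

1. *$\int d|\mu|\le1$ and $\int x\,d|\mu|\le t$. Also $\int x^k\,d|\mu|\lesssim\tau$ for each fixed $k\ge1$, uniformly in $t$.*
2. *$\int h\,d\mu=0$ for all $h\in\mathcal E_{1-\delta}$.*
3. *$\int f\,d\mu\ge(1-C\delta^2)\Psi(t)$.*

In this section, set

$$\ell=(1+4\delta)L,\qquad n'=(1+\delta)n,\qquad j_0=\lceil m^{\delta/10}\rceil,\qquad \varepsilon=\tau j_0^{-5}.$$

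Let $\nu$ be the image of $\mu$ under $x\mapsto x/\ell$, and let $\|\nu\|=\int d|\nu|$. Define

$$\pi_\pm=(1-\varepsilon)\big(|\nu|\pm\nu+(1-\|\nu\|)\delta_0\big)+\varepsilon\,\mathsf{Unif}\{0,1,\dots,j_0\},$$

where $\delta_0$ is the point mass at zero. Since $\mu$ annihilates affine functions, these are probability measures with a common mean $\bar\lambda$. The uniform component keeps the resulting Poisson mixtures from being too small, which turns an $\ell_2$ bound into a Hellinger bound.

Draw a fair sign, and then draw $\lambda_1,\dots,\lambda_{S_1}$ independently from $\pi_\pm$, where $S_1<S$. Write $\mathbb E_\pm$ for expectation given the sign. Put

$$q_i=\lambda_i/n',\qquad Y=\sum_{i\le S_1}f(q_i),\qquad y_\pm=\mathbb E_\pm Y.$$

By (5),

$$y_+-y_-=2(1-\varepsilon)S_1(n'\ell)^{-\alpha}\int f\,d\mu.\tag{12}$$

**Lemma 3.** *Let $0<\alpha<2$, and let $\mu$ have properties 1 and 2 of Lemma 2. Then:*

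1. *$S\bar\lambda\le n$, and $\int\lambda^k\,d\pi_\pm\lesssim\tau L^{-k}$ for $1\le k\le4$.*
2. *Let $N_i\sim\mathsf{Poi}(\lambda_i)$, $i\le S_1$, be conditionally independent. Their joint laws under the two signs are at total variation distance $o(1)$.*
3. *$\mathbb E_\pm(Y-y_\pm)^2=o(B^2+\sigma^2)$.*

### B. Reduction to the Poisson model

Let $\omega=S_1\bar\lambda/n'<1$. Let the remaining weights $q_{S_1+1},\dots,q_S\ge0$ sum to $1-\omega$ and depend only on an independent random parameter $\theta$. Put

$$T=\sum_{i\le S}q_i,\qquad P=q/T,\qquad G(\theta)=\sum_{i>S_1}f(q_i),\qquad Z=y_\pm+G(\theta).$$

We allow $S_1=0$, in which case $\alpha>0$ is arbitrary.

**Lemma 4.** *Let $\hat F$ be an estimator based on $n$ samples, with risk function $\mathcal R$. There is a randomized estimator $\tilde F$, based on conditionally independent counts $N_i\sim\mathsf{Poi}(n'q_i)$, $i\le S$, such that*

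$$\sqrt{\mathbb E_\pm(\tilde F-Z)^2}\le\sqrt{\mathbb E_\pm\mathcal R(P)}+o(B+\sigma),$$

*uniformly in $\hat F$.*

### C. Minimax lower bound for Theorem 1

The sign and $\theta$ remain independent given the counts. Hence the Bayes risk for $Z$ is the sum of those for $y_\pm$ and $G(\theta)$. The first is at least $\frac14(y_+-y_-)^2$ times one minus the total variation distance in Lemma 3. Call the second $R_G$. By (12) and Lemmas 2–4,

$$\sqrt{R(S,n)}\ge\sqrt{(1-C\delta)(S_1/S)^2B^2+R_G}-o(B+\sigma).\tag{13}$$

If $\sigma=o(B)$, take $S_1=S-1$, and (13) is the desired bound. By Lemma 8 and a subsequence argument, two cases remain:

- $\alpha\ge3/2$. Here $B=o(\sigma)$, and we take $S_1=0$, so that $\omega=0$.
- $1/2<\alpha<3/2$ and $t\to\infty$. Here $\omega\lesssim1/t\to0$.

Spread the weight $(1-\omega)\theta$ evenly over $S_2$ symbols, and $(1-\omega)(1-\theta)$ evenly over $S_3$ other symbols. In the second case take $S_1=S-S_2-S_3$.

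Give $\theta$ a fixed smooth density with finite Fisher information $I_0$, supported within $\delta$ of $\theta_*=1-1/(2\alpha)$. The counts have Fisher information $I(\theta)=n'(1-\omega)/(\theta(1-\theta))$. The van Trees inequality [17] gives

$$R_G\ge\frac{(\mathbb E\,G'(\theta))^2}{\mathbb E\,I(\theta)+I_0},$$

where

$$G'(\theta)=(1-\omega)\left[f'\Big(\frac{(1-\omega)\theta}{S_2}\Big)-f'\Big(\frac{(1-\omega)(1-\theta)}{S_3}\Big)\right].$$

Note that $\theta_*$ attains the maximum defining $v_\alpha$. We choose the block sizes as follows.

1. If $1/2<\alpha<1$, fix $w\in(0,1)$ and take $S_2=\lceil(1-w)S\rceil$ and $S_3=1$. Then $G'(\theta)\sim\alpha\theta^{\alpha-1}S_2^{1-\alpha}$. Thus $R_G\ge(1-C\delta)(1-w)^{2-2\alpha}\sigma^2$, while $S_1/S\to w$.
2. If $\alpha=1$, take $S_2=\lceil S/\ln S\rceil$ and $S_3=1$. Then $G'(\theta)\sim\ln S$. Thus $R_G\ge(1-C\delta)\sigma^2$, while $S_1/S\to1$.
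3. If $\alpha>1$, take $S_2=1$ and $S_3=\lceil S/\ln S\rceil$. Then $G'(\theta)\to\alpha\theta^{\alpha-1}$. Thus $R_G\ge(1-C\delta)\sigma^2$, while $S_1/S\to1$ if $\alpha<3/2$.

Insert these bounds in (13). In item 1, maximize over an arbitrarily fine finite grid of values of $w$. Letting $\delta\to0$ completes the proof of Theorem 1. ∎

## V. Conclusions and future work

The approximation problem (1) and a classical variance determine the asymptotic minimax risk for the entropy and all power sums. When $S$ is unknown, the optimal constant comes from the additional constraint $h(0)=0$.

Our results are asymptotic. They do not cover bounded $S$, and we have not quantified the $o(1)$ terms. The performance of (9) at practical sample sizes remains to be studied.

## Appendix A. Auxiliary lemmas

For $y\in\mathbb R^2$ we have

$$\mathcal Jk(|y|^2)=\frac1\pi\int_{\mathbb R^2}e^{2iy\cdot\xi}k(|\xi|^2)\,d\xi.$$

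Thus $\mathcal J$ is the planar Fourier transform of radial functions. It is its own inverse, and it maps $e^{-ux}$ to $u^{-1}e^{-s/u}$.

We use the Paley–Wiener–Schwartz theorem [18, Thm. 7.3.1] in the following form. *A real continuous function $h$ of polynomial growth on $[0,\infty)$ extends to a member of $\mathcal E_\rho$ if and only if the transform of the distribution $h(|y|^2)$ is supported in $|\xi|\le\rho$.* One direction uses $|\operatorname{Im}\sqrt{y_1^2+y_2^2}|\le|\operatorname{Im}y|$ on $\mathbb C^2$. The other follows by restriction to $y_2=0$.

In particular, if $\chi\in\mathcal E_\rho^0$, then $\mathcal J\chi$ vanishes on $[\rho^2,\infty)$ and is bounded by $\|\chi\|_1$. We also use $\mathcal E_\rho\mathcal E_{\rho'}\subset\mathcal E_{\rho+\rho'}$, and the bounds $|J_0(2\sqrt x)|\le1$ and $1-J_0(2\sqrt x)\le x$ for $x\geq0$.

**Lemma 5.** *Let $0<\alpha<2$.*

1. *The decomposition $f=\phi+\mathcal Jk_1$ in (6) holds, and $\mathcal Jk_1(x)=\gamma\int_1^\infty e^{-ux}u^{-\alpha-1}du$. For $s\ge1$,*
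$$|k_1(s)-\gamma\Gamma(\alpha+1)s^{-\alpha-1}|\le Ce^{-s}.$$
2. *Fix a smooth $k_0$ that vanishes near zero, equals $\gamma\Gamma(\alpha+1)s^{-\alpha-1}$ for $s\ge1/4$, and has integral zero. Then $r_0=\mathcal Jk_0$ is continuous and rapidly decreasing, $h_0=f-r_0\in\mathcal E_{1/2}$, and $r_0(0)=h_0(0)=0$.*
3. *There is $W_\delta\in\mathcal E^0_\delta$ with $W_\delta(0)=1$ such that, for $x\ge0$,*
$$0\le W_\delta(x)\le1,\qquad (1-W_\delta(x))|r_0(x)|\le C\delta^2\min\{1,x\}.$$

**Lemma 6.** *If $\|\kappa\|_*<\infty$ and $g(j)=\int\kappa\Lambda_j\,ds$, then $\mathbb E\,g(\mathsf{Poi}(\lambda))=\mathcal J\kappa(\lambda)$ and*

$$\sum_jg(j)^2+\sum_j(j+1)(\nabla g(j))^2\le\|\kappa\|_*^2.$$

*If $\nu$ is a finite signed measure on $[0,\infty)$ and $\Delta_j=\int e^{-\lambda}\lambda^j/j!\,d\nu$, then*

$$\sum_j\Delta_j^2=\int_0^\infty(\mathcal J\nu(s))^2e^{-s}\,ds.$$

**Lemma 7.** *If $h\in\mathcal E_1$ and $|h(x)|\le M(1+x)^2$ for $x\ge0$, then*

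$$|h(z)|\le4M(1+|z|)^2e^{2|\operatorname{Im}\sqrt z|},\qquad z\in\mathbb C.$$

*Consequently $|h''|\le CM$ on $[0,1]$. For fixed $M$, every sequence of such functions has a subsequence converging locally uniformly to a member of $\mathcal E_1$.*

**Lemma 8.** *Let $\bar F=\max_{\mathcal M_S}F$ and $\eta=S\tau/(nL)^2$.*

1. *If $\alpha<2$, then $B\gtrsim S\tau(nL)^{-\alpha}$. If $\alpha<1$, then $B\gtrsim S\tau^\alpha(nL)^{-\alpha}$.*
2. *$\bar F(\sqrt\eta+1/n)=o(B+\sigma)$.*
3. *If $\alpha\ge3/2$, then $B=o(\sigma)$. If $\alpha<3/2$ and $t$ is bounded, then $\sigma=o(B)$.*

## Appendix B. Proof of Theorems 2, 3 and main lemmas

### A. Proof of Theorem 2

As an infimum of nondecreasing affine functions, $\Psi$ is concave and nondecreasing. Also $\Psi\le\beta_\alpha\le\sup|r_0|$.

By Lemma 7, if $(a_k,b_k,h_k)$ are admissible and $(a_k,b_k)\to(a,b)$, then $(a,b,h)$ is admissible for some $h$. This has three consequences.

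- If $\Psi(t)=0$, then $f$ would extend to an entire function. Hence $\Psi>0$.
- As $t\to\infty$, nearly optimal triples have $b\to0$. Hence $\lim\Psi(t)\ge\beta_\alpha$, and equality holds.
- Let $1<\alpha<2$. Multiplying an approximant of $x^{\alpha-1}$ by $x$ gives $\Psi(t)\le\beta_{\alpha-1}t$. As $t\to0$, nearly optimal triples have $a\to0$, so some $(0,b,h)$ with $b\le\liminf\Psi(t)/t$ is admissible. Then $h(x)/x\in\mathcal E_1$, so $b\ge\beta_{\alpha-1}$.

*The polynomial limit.* Write $E_K=E_K[f]_{[0,K^2]}$, which equals $K^{2\alpha}E_K[f]_{[0,1]}$ by (5). For $h\in\mathcal E_1$ and $0<c<1$, the function

$$h_c(x)=f(x)-c^{-\alpha}(f-h)(cx)$$

belongs to $\mathcal E_{\sqrt c}$, again by (5). Choose $s>0$ with $\sqrt c\sinh s<s$. On the strip $|\operatorname{Im}y|\le s$, the even $\pi$-periodic function $h_c(K^2\sin^2y)$ is bounded by $K^{O(1)}e^{2\sqrt cK\sinh s}$. Its coefficient of $\cos2ky$ is at most twice this bound times $e^{-2ks}$.

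The terms with $k>K$ therefore sum to $o(1)$. The remaining terms form a polynomial of degree at most $K$ in $K^2\sin^2y$. Hence

$$\limsup_KE_K\le c^{-\alpha}\sup|f-h|,\tag{14}$$

and so $\limsup E_K\le\beta_\alpha$.

Conversely, let $P_K$ attain $E_K$. The function $P_K(K^2\sin^2(\sqrt x/K))$ lies in $\mathcal E_1$. For all $x\geq0$, it is within $E_K$ of $f(K^2\sin^2(\sqrt x/K))$, which tends to $f(x)$. Lemma 7 gives $\beta_\alpha\le\liminf E_K$.

*Upper bounds as $t\to0$, for $\alpha\le1$.* Put $M=f(t)/t$. If $\alpha<1$, then $f$ lies between zero and its tangent at $t$. Taking $h$ to be half this tangent gives $\Psi(t)\le t^\alpha/2$.

If $\alpha=1$, then $r_0(x)=x\ln^+(1/x)+O(x)$. The function $\Omega(x)=(\sin\sqrt x)^2/x$ lies in $\mathcal E_1$. For an absolute constant $c>0$, it satisfies

$$c\min\{1,x\}\le1-\Omega(x)\le\min\{1,x/3\}.$$

We claim that

$$\ln(cM)\le\ln^+(1/x)+M(1-\Omega(x))\le M+1+t/x.$$

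The left inequality follows from $z\ge\ln z$. The right inequality is immediate for $x\ge1$. On $[t,1]$ it follows from the convexity of $\ln(1/x)+Mx/3$, and for $x\le t$ from $\ln(t/x)\le t/x$.

Thus $r_0+Mx(1-\Omega)$ lies between $(\ln M-C)x$ and $t+(M+C)x$. It differs from $f$ by a member of $\mathcal E_1$. Subtracting the midpoint of the two affine bounds gives $\Psi(t)\le\frac t2(M-\ln M+C)$.

*Lower bounds as $t\to0$, for $\alpha\le1$.* By the upper bounds, we may restrict to triples with $a+bt\le f(t)$. Lemma 7 then gives $|h''|\le CM$ on $[0,1]$. Let $y=1/M\in(t,1)$, and define

$$\mathcal Du=u(t)-(1-t/y)u(0)-(t/y)u(y).$$

Then $|\mathcal Dh|\le CMty=Ct$ and $|\mathcal D(f-h)|\le2(a+bt)$. Consequently

$$2\Psi(t)\ge t\big(M-f(y)/y-C\big).$$

Since $f(y)/y$ equals $M^{1-\alpha}$ for $\alpha<1$ and $\ln M$ for $\alpha=1$, this proves (3). ∎

### B. Proof of Theorem 3

*Comparison of the constants.* Replacing $h$ by $h-h(0)$ gives $\tilde\beta_\alpha\le2\beta_\alpha$. Let $\tilde E_K$ be the analogue of $E_K$ for polynomials vanishing at zero. The proof of (14), followed by subtraction of an $o(1)$ constant, gives $\limsup\tilde E_K\le\tilde\beta_\alpha$.

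For $K\ge3$, let $x_0<\dots<x_{K+1}$ be alternation points of $f-P_K$ in $[0,K^2]$. Let $c_k$ be proportional to $\prod_{j\ne k}|x_k-x_j|^{-1}$, with $\sum c_k=1$. The functional $u\mapsto\sum(-1)^kc_ku(x_k)$ annihilates polynomials of degree at most $K$. Its absolute value at $f$ is $E_K$, and no other choice of nodes gives more.

The function $f''(x)$ is a nonzero multiple of $\int_0^\infty z^\alpha(z+x)^{-3}dz$. Hence, for any nodes, the divided difference is

$$f[x_0,\dots,x_{K+1}]=(-1)^{K+1}C_\alpha\int_0^\infty\frac{z^\alpha\,dz}{\prod_k(z+x_k)},\qquad C_\alpha\ne0.\tag{15}$$

Shifting all nodes to the left preserves the $c_k$ and increases the absolute value of (15). Therefore $x_0=0$.

Next we show that $x_2\le\pi^2$. The Chebyshev polynomial $T_K$ of $[0,K^2]$ alternates between $\pm1$ at the points $\xi_j=K^2\sin^2(\pi j/2K)$. Suppose $x_2>\xi_2$. For one choice of sign, $f-P_K\pm E_KT_K$ then weakly alternates in sign on the $K+3$ points

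$$\xi_0,\ \xi_1,\ \xi_2,\ x_2,\ \dots,\ x_{K+1}.$$

Its two consecutive divided differences of order $K+1$ have weakly opposite signs, contradicting (15). So $x_1<x_2\le\xi_2\le\pi^2$.

Now (15) gives

$$E_K=|C_\alpha|c_0\int_0^\infty\frac{z^{\alpha-1}\,dz}{\prod_{k\ge1}(1+z/x_k)}\le|C_\alpha|c_0\int_0^\infty\frac{z^{\alpha-1}\,dz}{(1+z/\pi^2)^2}\le Cc_0.$$

Since $E_K\to\beta_\alpha>0$, the weight $c_0$ is bounded away from zero. Applying the functional to $f$ minus a polynomial vanishing at zero gives $E_K\le(1-c_0)\tilde E_K$. Therefore $\beta_\alpha<\tilde\beta_\alpha$.

*Part 1.* Fix an admissible $(a,0,h)$ with $h(0)=0$ and $a\le(1+\delta)\tilde\beta_\alpha$. Then $r(0)=0$, so $g(0)=0$ by (10). Let $D$ be the number of distinct symbols among the first $\lceil\delta n\rceil$ samples. Apply (9) to the remaining samples, with

$$\ell=\max\{1,(1-4\delta)\ln D\}.$$

This estimator does not involve $S$. Since $D\le m$, Lemma 1 applies conditionally on $D$. Discarding the first samples changes $\tilde B$ and $\sigma$ by factors of at most $1+C\delta$. Put $S_*=\sum_i\min\{1,np_i\}$.

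Suppose first that $S_*\ge m^{1-\delta}$. We have $\mathbb ED\ge\delta S_*/2$. Also $\mathsf{Var}(D)\le\mathbb ED$, because the indicators of being observed are negatively correlated. Hence $\mathbb P(D<m^{1-2\delta})\lesssim m^{\delta-1}$. Outside this event, (11) applies. On it, the conditional risk is $\lesssim L^{2\alpha}\tilde B(S)^2+\sigma^2$, so its contribution is negligible.

Suppose next that $S_*<m^{1-\delta}$. Since $|r(x)|\lesssim\min\{1,x\}^{\alpha/2}$, Jensen's inequality bounds the main bias term in Lemma 1 by a constant times

$$n^{-\alpha}S(S_*/S)^{\alpha/2}=o(\tilde B(S)),$$

for every value of $\ell$. The risk is then at most $\sigma^2+o(\tilde B(S)^2+\sigma^2)$. Taking $\delta$ small proves part 1.

*Part 2.* Work in the space of continuous functions vanishing at zero and at infinity, with the supremum norm. There $r_0$ has distance at least $\tilde\beta_\alpha$ from $\{\chi\in\mathcal E_1^0:\chi(0)=0\}$. The Hahn–Banach and Riesz theorems give a measure $\mu_0$ on $(0,\infty)$ that annihilates this subspace, with $\int d|\mu_0|\le1$ and $\int r_0\,d\mu_0\ge\tilde\beta_\alpha$. Set

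$$\mu=\tfrac12\Big(W_\delta\mu_0-\Big(\int W_\delta\,d\mu_0\Big)\delta_0\Big).$$

As $t\to\infty$, this measure has properties 1 and 2 of Lemma 2. By Lemma 5,

$$\int f\,d\mu=\tfrac12\int W_\delta r_0\,d\mu_0\ge\tfrac12(1-C\delta^2)\tilde\beta_\alpha.$$

Use $\mu$ in Section IV with $S_1=S-1$, so that $G$ is constant. By (12), $y_+-y_-\ge(1-C\delta)\tilde B(S)$.

Let $\zeta_\pm=\pi_\pm((0,\infty))$. Since $|\mu|((0,\infty))\le1/2$, we have $\zeta_++\zeta_-\le1+o(1)$. Given the sign, with probability $1-o(1)$ the distribution $P$ has at most $\min\{S,\lceil(\zeta_\pm+\delta)S\rceil\}$ atoms. It always has at most $S$.

Suppose the maximum in part 2 is at most $c^2<1$ along a subsequence. Lemma 4 gives

$$\sqrt{\mathbb E_\pm(\tilde F-Z)^2}\le\big(c(\zeta_\pm+\delta)+o(1)\big)\tilde B(S).$$

The two laws of the counts have a common part of mass $1-o(1)$. By the triangle inequality in $L_2$ of that common part, the two left sides sum to at least $(1-o(1))(y_+-y_-)$. Thus $c(1+2\delta)\ge1-C\delta$, which fails for small $\delta$. ∎

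### C. Proof of Lemma 1

Write $\lambda_i=np_i$. The hypothesis gives $n^\alpha B\gtrsim(1+a+b)mL^{-\alpha}$. By (8),

$$n^{-\alpha}\sqrt m\,(1+\|\kappa\|_*)=o(B).\tag{16}$$

We also use the inequality

$$0\le e^{-jv}-(1-v)^j\le jv^2e^{-jv},\qquad 0\le v\le1,\quad j=0,1,\dots,\tag{17}$$

which follows from $1-v^2\le(1-v)e^v\le1$.

*Bias.* By (5) and (10), it suffices to compare binomial and Poisson expectations. For $g_0$, (17) gives

$$|\mathbb E g_0(N_i)-\phi(\lambda_i)|\le Cnp_i^2\int_0^1u^{1-\alpha}e^{-u\lambda_i}\,du\le Cn^{\alpha-1}p_i^\alpha.$$

The contribution to the bias is at most $C\bar F/n$, which is negligible by Lemma 8.

For $g_1$, use the fact that $\mathsf B(n,p)$ and $\mathsf{Poi}(np)$ are at total variation distance at most $p$ [19]. Since $\sup|g_1|\le\|\kappa\|_*$, the contribution is at most $2n^{-\alpha}\|\kappa\|_*=o(B)$.

*Variance.* Let $M_i\sim\mathsf B(n-1,p_i)$. The Efron–Stein inequality [20, Thm. 3.1] states that $\mathsf{Var}(U)\le\sum_k\mathbb E(U-U_k)^2$ whenever $U_k$ does not depend on the $k$th sample. Let $U=\sum_ig(N_i)$, and let $U_k$ be the same statistic without the $k$th sample, plus a constant $c$. This gives

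$$\mathsf{Var}\Big(\sum_ig(N_i)\Big)\le\sum_i\lambda_i\,\mathbb E(\nabla g(M_i)-c)^2.\tag{18}$$

Put $d(\lambda)=f'(\lambda)\mathbf 1_{\{\lambda>1\}}$ for $\alpha\ne1$, and $d(\lambda)=-1-\ln^+\lambda$ for $\alpha=1$. Take $c=\sum_ip_id(\lambda_i)$ and write

$$\nabla g(M_i)-c=\nabla g_1(M_i)+[\nabla g_0(M_i)-d(\lambda_i)]+[d(\lambda_i)-c].$$

By Minkowski's inequality, we may treat the three terms separately.

*First term.* We have $\lambda_i\mathbb P(M_i=j)=(j+1)\mathbb P(N_i=j+1)$ and $\sum_i\mathbb P(N_i=j+1)\le m$. Lemma 6 gives

$$\sum_i\lambda_i\,\mathbb E(\nabla g_1(M_i))^2\le m\|\kappa\|_*^2,$$

which is negligible by (16).

*Second term.* By (17),

$$|\nabla g_0(j)-\phi'(j)|=|\gamma|\int_0^1\big(e^{-uj}-(1-u)^j\big)u^{-\alpha}\,du\le C(1+j)^{\alpha-2}.$$

By (6) and Lemma 5, $|\phi''(x)|\le C(1+x)^{\alpha-2}$ and $|\phi'(x)-d(x)|\le Ce^{-x}$. Hence

$$|\nabla g_0(M_i)-d(\lambda_i)|\le C(1+|M_i-\lambda_i|)(1+\min\{M_i,\lambda_i\})^{\alpha-2}.$$

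We have $\mathbb E|M_i-\lambda_i|^4\le C(1+\lambda_i)^2$ and $\mathbb P(M_i\le\lambda_i/4)\le e^{-\lambda_i/16}$. The Cauchy–Schwarz inequality now gives

$$\sum_i\lambda_i\,\mathbb E(\nabla g_0(M_i)-d(\lambda_i))^2\le C\sum_i\lambda_i(1+\lambda_i)^{2\alpha-3}.$$

This is at most $Cm$ if $\alpha\le1$, and is $o(n^{2\alpha-1})$ if $1<\alpha<2$. After multiplication by $n^{-2\alpha}$, both bounds are $o(B^2+\sigma^2)$.

*Third term.* Its square, multiplied by $n^{-2\alpha}$, is $V=n^{1-2\alpha}\mathsf{Var}(d(np_X))$, where $X\sim P$. Let $A=\{i:\lambda_i>1\}$, so that $|A|=(1-w_P)S\le m$.

If $\alpha\le1/2$, then $V\le n^{-2\alpha}\sum_A\lambda_i^{2\alpha-1}\le mn^{-2\alpha}=o(B^2)$.

If $\alpha=1$, then $d(np_X)$ is a 1-Lipschitz function of $\imath=\ln(1/p_X)\ge0$. Moreover $\mathbb P(\imath>\ln S+y)\le e^{-y}$. Splitting $\imath$ at $\ln S$ gives $\sqrt{nV}\le\frac12\ln S+\sqrt2$.

In the remaining cases,

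$$nV=\alpha^2\Big[\sum_Ap_i^{2\alpha-1}-\Big(\sum_Ap_i^\alpha\Big)^2\Big].$$

If $1/2<\alpha<1$, write $\sum_Ap_i^\alpha=|A|^{1-\alpha}\theta^\alpha$. Jensen's inequality gives $\sum_Ap_i^{2\alpha-1}\le|A|^{2-2\alpha}\theta^{2\alpha-1}$. Thus $nV\le v_\alpha|A|^{2-2\alpha}=n\sigma_P^2$.

If $\alpha>1$, write $\sum_Ap_i^\alpha=\theta^\alpha$. Then $\sum_Ap_i^{2\alpha-1}\le\theta^{2\alpha-1}$, so $nV\le v_\alpha$. This last bound holds for every set $A$.

*The case $\alpha\ge2$.* Now $f''$ is bounded on $[0,1]$, so the plug-in estimator has bias at most $C/n$. For $g(j)=f(j/n)$,

$$|n\nabla g(M_i)-f'(p_i)|\le C(|M_i/n-p_i|+1/n).$$

By (18) and the preceding bound with $A$ the whole support, its variance is at most $(v_\alpha+o(1))/n$. ∎

### D. Proof of Lemma 2

On the continuous functions on $[0,\infty)$ that vanish at infinity, consider the seminorm

$$\|u\|_t=\inf\{a+bt:\ a,b\ge0,\ |u(x)|\le a+bx\text{ for all }x\ge0\}\le\sup|u|.$$

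For $\chi\in\mathcal E_1^0$ we have $r_0-\chi=f-(h_0+\chi)$, so $\|r_0-\chi\|_t\ge\Psi(t)$. The Hahn–Banach and Riesz theorems give a measure $\mu_0$ that annihilates $\mathcal E_1^0$ and satisfies

$$\int r_0\,d\mu_0\ge\Psi(t),\qquad \Big|\int u\,d\mu_0\Big|\le\|u\|_t\ \text{ for all }u.$$

Testing with compactly supported functions bounded by $1$ or by $x$ gives $\int d|\mu_0|\le1$ and $\int x\,d|\mu_0|\le t$. Hence $\int\min\{1,x\}\,d|\mu_0|\le\tau$.

Take $\mu=W_\delta\mu_0$. Property 1 follows from $0\le W_\delta\le1$ and $x^kW_\delta(x)\lesssim\min\{1,x\}$. Property 2 follows from $W_\delta\mathcal E_{1-\delta}\subset\mathcal E_1^0$. Finally,

$$\int f\,d\mu=\int W_\delta r_0\,d\mu_0\ge\Psi(t)-C\delta^2\tau\ge(1-C\delta^2)\Psi(t).\qquad∎$$

### E. Proof of Lemma 3

*Part 1.* We have

$$S\bar\lambda\le St/\ell+S\varepsilon j_0\le n/(1+4\delta)+nLj_0^{-4}\le n.$$

For $1\le k\le4$, we have $\int\lambda^k\,d\pi_\pm\lesssim\tau\ell^{-k}+\tau/j_0\lesssim\tau L^{-k}$.

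*Part 2.* For $s\le(1-\delta)^2$, the function $x\mapsto J_0(2\sqrt{xs})$ lies in $\mathcal E_{1-\delta}$. Thus $\mathcal J\nu(s)=\mathcal J\mu(s/\ell)$ vanishes for $s\le(1+\delta)L$. Since $\nu$ has total mass zero, we also have $|\mathcal J\nu(s)|\le s\int\lambda\,d|\nu|\lesssim s\tau$. Lemma 6 gives

$$\sum_j\Delta_j^2\lesssim\tau^2L^2m^{-1-\delta}.$$

Markov's inequality for the factorial moment of order $k=\lceil20/\delta\rceil$ gives

$$\sum_{j>j_0}|\Delta_j|\lesssim j_0^{-k}\int\lambda^k\,d|\nu|\lesssim\tau m^{-2}.$$

Let $Q_\pm$ be the Poisson mixtures of $\pi_\pm$. Then $|Q_+(j)-Q_-(j)|\le2|\Delta_j|$. The uniform component and Stirling's formula give $Q_\pm(j)\gtrsim\varepsilon j_0^{-3/2}\ge\tau j_0^{-7}$ for $j\le j_0$. Therefore

$$S\sum_j\Big(\sqrt{Q_+(j)}-\sqrt{Q_-(j)}\Big)^2\lesssim S\tau\big(j_0^7L^2m^{-1-\delta}+m^{-2}\big)\lesssim L^3m^{-3\delta/10}\to0.$$

Squared Hellinger distance is subadditive over products, so part 2 follows.

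*Part 3.* The conditional variance is at most $S\int f(\lambda/n')^2\,d\pi_\pm$. We bound this using part 1 and Lemma 8.

If $\alpha<1/2$, Jensen's inequality bounds it by a constant times $S\tau^{2\alpha}(nL)^{-2\alpha}\lesssim B^2/S$.

If $\alpha\ge1/2$ and $\alpha\ne1$, it is $\lesssim S\tau(nL)^{-2\alpha}\lesssim B^2/m$.

If $\alpha=1$, put $N=n'L$ and $x=L\lambda$. Then $f(x/N)^2\lesssim(x+x^3)(\ln N)^2/N^2$. The function $(\ln y)^2/y$ decreases for $y\ge e^2$, and $S\tau\le N$. The variance is therefore at most a constant times

$$\frac{S\tau\ln^2N}{N^2}\le\frac{\ln^2(S\tau)}{N}\le\frac{\ln^2S}{nL}=o(\sigma^2).\qquad∎$$

### F. Proof of Lemma 4

We have $\mathbb E_\pm T=1$. By Lemma 3 and independence,

$$\mathbb E_\pm\big[(T-1)^2+(T-1)^4\big]\lesssim\eta.$$

If $S_1=0$, then $T=1$. Otherwise $\alpha<2$, and (5) gives

$$\Big|\sum_if(q_i)-F(P)\Big|\le C\bar F\big(|T-1|+|T-1|^2\big).$$

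Lemmas 3 and 8 now yield $\mathbb E_\pm(F(P)-Z)^2=o(B^2+\sigma^2)$.

Truncating $\hat F$ to $[0,\bar F]$ does not increase its risk on $\mathcal M_S$. Given $q$ and the total Poisson count, the observations in random order are independent draws from $P$. Let $\tilde F$ apply the truncated estimator to the first $n$ of them, and let it equal zero if there are fewer than $n$.

By the Chebyshev and Chernoff inequalities, the latter event has probability at most

$$\mathbb P_\pm(T<1-\delta/4)+\mathbb P\big(\mathsf{Poi}((1+\delta/2)n)<n\big)\lesssim\eta+n^{-2}.$$

Thus $\mathbb E_\pm(\tilde F-F(P))^2\le\mathbb E_\pm\mathcal R(P)+o(B^2+\sigma^2)$ by Lemma 8. The triangle inequality finishes the proof. ∎

## Appendix C. Proof of auxiliary lemmas

### A. Proof of Lemma 5

The formula for $\mathcal Jk_1$ follows by transforming each exponential and substituting $u=1/v$. For $x>0$, the second derivative of $\phi+\mathcal Jk_1$ is

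$$\gamma\int_0^\infty e^{-ux}u^{1-\alpha}\,du=\gamma\Gamma(2-\alpha)x^{\alpha-2}=f''(x).$$

Hence suitable $A_0,A_1$ exist. Moreover,

$$\gamma\Gamma(\alpha+1)s^{-\alpha-1}-k_1(s)=\gamma\int_1^\infty e^{-sv}v^\alpha\,dv,\tag{19}$$

which proves part 1.

Polynomials have transforms supported at the origin. Transforming (6) under the integral therefore shows that, away from the origin, the transform of $\phi$ is the right side of (19). So the transform of $f$ there is $\gamma\Gamma(\alpha+1)s^{-\alpha-1}$. That of $f-r_0$ is then supported in $s=|\xi|^2\le1/4$, and $h_0\in\mathcal E_{1/2}$.

The function $k_0(|\xi|^2)$ and all its derivatives are integrable on $\mathbb R^2$. Hence $r_0$ is continuous and rapidly decreasing. Also $r_0(0)=\int k_0=0$. This proves part 2.

For part 3, take a smooth probability density $k$ compactly supported in $(0,1/4)$, and put $W_\delta(x)=(\mathcal Jk(\delta^2x))^2$. Then $W_\delta\in\mathcal E^0_\delta$ and $0\le1-W_\delta(x)\le\delta^2x$. Finally, $x|r_0(x)|\le C\min\{1,x\}$. ∎

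### B. Proof of Lemma 6

We use the following facts from [6, Sec. 5.1]. The $\Lambda_j$ are orthonormal for $e^{-s}ds$. The normalized generalized Laguerre polynomials $\Lambda_j^{(1)}/\sqrt{j+1}$ are orthonormal for $se^{-s}ds$. Also

$$(j+1)(\Lambda_j-\Lambda_{j+1})=s\Lambda_j^{(1)}.$$

Thus $g(j)$ and $-\sqrt{j+1}\,\nabla g(j)$ are the coefficients of $\kappa(s)e^s$ in these two systems. Bessel's inequality gives the stated bound.

The series (4) has summable coefficients, so it also converges in $L_2(e^{-s}ds)$. Pairing it with $\kappa(s)e^s$ gives the expectation. Integrating it against $\nu$ gives $\mathcal J\nu=\sum_j\Delta_j\Lambda_j$ in that space, and the last identity follows. ∎

### C. Proof of Lemma 7

The function $h(y^2)e^{2iy}/(y+i)^4$ is analytic and of polynomial growth in the closed upper half-plane. It is bounded by $M$ on the real line. By the Phragmén–Lindelöf principle, it is bounded by $M$ throughout. This gives the growth estimate. The other claims follow from Cauchy's estimates and Montel's theorem. ∎

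### D. Proof of Lemma 8

Part 1 follows from Theorem 2.

For part 2, let first $\alpha\ge1$. Then $\bar F\asymp\sqrt n\,\sigma$ and $\eta\le1/(nL)$, which suffices. If $\alpha<1$, then $\bar F=S^{1-\alpha}$, and part 1 gives

$$\bar F/B\lesssim(t/\tau)^\alpha\le nL/(S\tau).$$

Hence $\bar F(\sqrt\eta+1/n)/B\lesssim m^{-1/2}+L/m\to0$.

For part 3, the cases $\alpha\le1/2$ and $\alpha\ge2$ are trivial. If $1/2<\alpha<1$ and $t$ is bounded, then $\sigma\lesssim\bar F/\sqrt n\lesssim B/\sqrt n$.

If $\alpha=1$ and $t$ is bounded, then $B\gtrsim1+\ln^+(1/t)$. Since $\ln S=\ln(nL)+\ln(1/t)$, we get $\sigma/B\lesssim(\ln n)/\sqrt n$.

If $1<\alpha<2$, then $B=(nL)^{1-\alpha}\Psi(t)/t\lesssim(nL)^{1-\alpha}$, with a matching lower bound when $t$ is bounded. Compare this with $\sigma\asymp n^{-1/2}$, using $L\to\infty$ and $L\le\ln n$. ∎
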